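\documentclass[12pt,letterpaper]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\D}{\Omega}
\newcommand{\Dc}{\overline{\Omega}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Compact Hankel operators and boundary manifolds]{Compact Hankel
operators and complex manifolds in the boundary of pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\Omega\subset\mathbb{C}^n$ be a bounded pseudoconvex domain, and let
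$\phi\in C(\overline{\Omega})$ have a compact Hankel operator on
$A^2(\Omega)$. We prove that $\phi$ is holomorphic on a connected complex
manifold $M\subset b\Omega$ in three cases: $\dim M=n-1$ and $b\Omega$ is
merely continuous; $b\Omega$ is smooth and of finite type transversally to
$M$ at one point; $b\Omega$ is real-analytic near $M$. In each case $M$
also prevents compactness of the $\overline{\partial}$-Neumann operator.
\end{abstract}
\maketitle

Throughout, $\D$ is a bounded pseudoconvex domain in $\C^n$, $n\geq2$.
The holomorphic functions in $L^2(\D)$ form the Bergman space $A^2(\D)$,
and $P$ denotes the orthogonal projection onto it. A bounded function
$\phi$ determines the Hankel operator $H_\phi F=\phi F-P(\phi F)$ from
$A^2(\D)$ to $L^2(\D)$. We ask what compactness of $H_\phi$ forces a
symbol $\phi\in C(\Dc)$ to do on complex manifolds in $b\D$. Our starting
point is the following result from \cite{CCS}.

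\begin{theorem*}[Clos--\c{C}elik--\c{S}ahuto\u{g}lu]
Suppose that $n=2$ and $b\D$ is Lipschitz, or that $\D$ is convex. If
$\phi\in C(\Dc)$ and $H_\phi$ is compact, then $\phi\circ f$ is
holomorphic for every holomorphic map $f:\mathbb{D}\to b\D$.
\end{theorem*}

The convex case is now well understood. \c{C}elik, \c{S}ahuto\u{g}lu and
Straube \cite{CSS} extended it to forms. Zimmer \cite{Zimmer} proved the
statement and its converse for domains with continuous boundary and
bounded intrinsic geometry, a class that includes the convex domains.
For general smooth domains, \v{C}u\v{c}kovi\'c and \c{S}ahuto\u{g}lu
\cite{CS} obtained the conclusion for smooth symbols when the Levi form
has rank at least $n-2$.

If the $\dbar$-Neumann operator $N_1$ is compact, then so is $H_\phi$ for
every $\phi\in C(\Dc)$ (see \cite[Proposition 4.1]{Straube}). Our question
therefore contains that of Fu and Straube \cite{FS01}, whether a disc in
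the boundary prevents compactness of $N_1$. \c{S}ahuto\u{g}lu and Straube
\cite{SS} showed that a complex manifold does so if the boundary is
strictly pseudoconvex transversally to it. In $\C^3$, Dall'Ara
\cite{DallAra} weakened this to a finite type condition, which also
settled real-analytic boundaries in that dimension. His proof uses
Catlin's Bergman kernel estimates on two-dimensional slices, and no such
estimates are available for general slices of higher dimension. Recently
it was shown in \cite{WYZ} that some hypothesis is needed.

\begin{theorem*}[Wang--Yuan--Zhang]
There is a smooth bounded pseudoconvex complete Reinhardt domain in
$\C^3$ with compact $N_1$ whose boundary contains a disc
$\{(\zeta,0,1):|\zeta|<R_0\}$.
\end{theorem*}

We prove three theorems. A complex manifold in $b\D$ means a locally
closed complex submanifold of $\C^n$ of positive dimension that is
contained in $b\D$. We call $b\D$ continuous near a point if, in suitable
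linear coordinates $(z,w)\in\C^{n-1}\times\C$, the domain is given there
by $\re w>\varrho(z,\im w)$ with $\varrho$ continuous. The first theorem
removes the Lipschitz assumption above, in every dimension.

\begin{theorem}\label{ThmCont}
Let $\phi\in C(\Dc)$ be such that $H_\phi$ is compact. Let $M\subset b\D$
be a complex manifold of dimension $n-1$ near whose points $b\D$ is
continuous. Then $\phi|_M$ is holomorphic. In particular, if $n=2$ and
$b\D$ is continuous, then $\phi\circ f$ is holomorphic for every
holomorphic $f:\mathbb{D}\to b\D$.
\end{theorem}

Now let $b\D$ be $C^\infty$-smooth near a $k$-dimensional complex
manifold $M\subset b\D$. We say that $M$ has \emph{finite transversal
type} at $p$ if there is a complex affine subspace $S$ of dimension $n-k$,
transversal to $M$ at $p$, such that $b\D\cap S$ has finite D'Angelo type
at $p$. The hypotheses in \cite{CS,SS} on the Levi form correspond to
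transversal type $2$.

\begin{theorem}\label{ThmType}
Let $\phi\in C(\Dc)$ be such that $H_\phi$ is compact. Let $M\subset b\D$
be a connected complex manifold near which $b\D$ is smooth. If $M$ has
finite transversal type at one point, then $\phi|_M$ is holomorphic.
\end{theorem}

For real-analytic boundaries there is no condition on dimension or type.

\begin{theorem}\label{ThmAnalytic}
Let $\phi\in C(\Dc)$ be such that $H_\phi$ is compact. Then $\phi$ is
holomorphic on every complex manifold $M\subset b\D$ near which $b\D$ is
a real-analytic hypersurface. In particular, $\phi\circ f$ is holomorphic
for every holomorphic map $f$ from $\mathbb{D}$ to the real-analytic part
of $b\D$.
\end{theorem}

The proofs apply to forms as well and give two corollaries.

\begin{corollary}\label{Cor1}
If $b\D$ contains a manifold $M$ as in Theorem \ref{ThmCont},
\ref{ThmType} or \ref{ThmAnalytic}, then $N_q$ is not compact for
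$1\leq q\leq\dim M$.
\end{corollary}

\begin{corollary}\label{Cor2}
If $N_q$ is compact, then a subelliptic estimate for $(0,q)$-forms holds
at every point near which $b\D$ is a real-analytic hypersurface.
\end{corollary}

\begin{remark}
Theorem \ref{ThmCont} is false without a boundary hypothesis, even if
$\D\subset\C^2$ is the interior of its closure and is biholomorphic to the
ball (Example \ref{Ex1}). For every $1\leq k\leq n-2$, Theorems
\ref{ThmType} and \ref{ThmAnalytic} are false for $k$-dimensional
manifolds in arbitrary smooth boundaries (Example \ref{Ex2}). Thus
compactness forces holomorphicity on $k$-dimensional manifolds, for all
smooth pseudoconvex domains in $\C^n$, exactly when $k=n-1$. We do not
determine which individual manifolds of infinite transversal type have
this property.
\end{remark}

We begin with a criterion in terms of thin tubes in $\D$ and use it to
prove Theorem \ref{ThmCont}. Next we study the holomorphic arcs that have
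high contact with $b\D$. They provide the tubes for Theorem
\ref{ThmType}, from which we pass to Theorem \ref{ThmAnalytic} and the
corollaries. The examples come last.

\section*{A criterion for holomorphicity}

We write $K_D(z)=\sup\{|F(z)|^2:F\in A^2(D),\ \|F\|\leq1\}$, and $J_\Phi$
for the complex Jacobian determinant of $\Phi$. The Ohsawa--Takegoshi
theorem \cite{OT} gives $c>0$ such that, for all affine subspaces $S$,
\begin{equation}\label{EqOT}
K_\D\geq cK_{\D\cap S}\quad\text{on }\D\cap S.
\end{equation}

A subset of a complex manifold is \emph{thin} if it lies in a countable
union of locally closed complex submanifolds of positive codimension. A
continuous function that is holomorphic near each point outside a thin
set is holomorphic. Indeed, if its closed set of singular points were
nonempty, Baire's theorem would place a relatively open piece of it in one
submanifold, and Riemann's theorem would remove that piece. The same
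removability shows that the statements about maps $f$ in Theorems
\ref{ThmCont} and \ref{ThmAnalytic} follow from those about manifolds,
since a nonconstant $f$ is an immersion off a discrete set.

Let $P_q$ be the projection onto the $\dbar$-closed $(0,q)$-forms in
$L^2$, and put $H^q_\phi u=\phi u-P_q(\phi u)$ for $(0,q)$-forms $u$ with
coefficients in $A^2(\D)$. Thus $H^0_\phi=H_\phi$. \emph{We prove the
three theorems assuming only that $\phi\in C(\Dc)$ and that $H^q_\phi$ is
compact for some $0\leq q<\dim M$.} The next lemma is a variant of the
Bergman kernel arguments in \cite{FS98,SS,DallAra,Zimmer}.

\begin{lemma}\label{LemTube}
Let $H^q_\phi$ be compact, let $k>q$, and let $W\subset\C^k$ and
$W'\subset\C^{n-k}$ be balls. Let $\Phi_j:W\times W'\to\D$ be injective
holomorphic maps such that $\Phi_j(z,x)\to f(z)$ uniformly, where
$f:W\to b\D$ is an immersion. Assume that
\[K_\D(\Phi_j(a_j))\,|J_{\Phi_j}(a_j)|^2\geq c>0\]
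for points $a_j$ in a compact subset of $W\times W'$. Then $\phi\circ f$
is holomorphic.
\end{lemma}

\begin{proof}
Choose unit vectors $F_j\in A^2(\D)$ with
$|F_j(\Phi_j(a_j))J_{\Phi_j}(a_j)|^2\geq c$. We may assume that $F_j\to F$
weakly. The images of the $\Phi_j$ leave every compact subset of $\D$, so
$(F\circ\Phi_j)J_{\Phi_j}\to0$ in $A^2(W\times W')$. Hence a subsequence of
the bounded sequence $h_j=((F_j-F)\circ\Phi_j)J_{\Phi_j}$ converges locally
uniformly to some $h\not\equiv0$.

Let $\alpha$ be a $(0,q)$-form with constant coefficients. By compactness,
$\phi(F_j-F)\alpha=G_j+E_j$ with $\dbar G_j=0$ and $\|E_j\|\to0$. The
derivatives of $\Phi_j$ converge locally uniformly, so the $\dbar$-closed
forms
\[J_{\Phi_j}\Phi_j^*G_j=(\phi\circ\Phi_j)h_j\Phi_j^*\alpha
-J_{\Phi_j}\Phi_j^*E_j\]
converge in $L^2_{loc}$ to $(\phi\circ f)hf^*\alpha$. It follows that
$\dbar(\phi\circ f)\wedge f^*\alpha=0$ as a current where $h\neq0$. The
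forms $f^*\alpha$ span the $(0,q)$-forms on $W$ at each point, and $q<k$.
So $\phi\circ f$ is holomorphic off the thin set $\{h=0\}$, hence
everywhere.
\end{proof}

\section*{Proof of Theorem \ref{ThmCont}}

The following lemma replaces the wedges used in \cite{CCS}. Its proof is
Bernstein's classical argument for separately analytic functions.

\begin{lemma}\label{LemCross}
Let $D\subset\C^k\times\C$ be a pseudoconvex open set that contains
$B(0,6)\times(x-\delta,x+\delta)$, where $x\in\mathbb{R}$. Assume that
$\{z\}\times B(x,\delta)\subset D$ for all $z$ in a measurable set
$E\subset B(0,1)$ with at least half the volume of $B(0,1)$. Then
$B(0,2)\times B(x,c\delta)\subset D$, where $c>0$ depends only on $k$.
\end{lemma}

\begin{proof}
Let $F$ be holomorphic on $D$. For $|\lambda|=1$ expand
\[F\bigl(z,x+\delta(\lambda+\lambda^{-1})/4\bigr)
=\sum_{j\geq0}a_j(z)(\lambda^j+\lambda^{-j}).\]
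The $a_j$ are holomorphic and uniformly bounded on $B(0,5)$. Take a
compact set $E'\subset E$ with at least a third of the volume of $B(0,1)$.
Cauchy's estimate on $|\lambda|=2$ gives $|a_j|\leq C2^{-j}$ on $E'$. For
$|z|<2$, the submean inequality for $\log|a_j|$ on $B(z,3)\supset E'$ gives
$|a_j(z)|\leq C'2^{-\theta j}$ with $\theta=3^{-2k-1}$.

The terms of the series are polynomials in
$w=x+\delta(\lambda+\lambda^{-1})/4$. So it extends $F$ from a neighborhood
of $B(0,2)\times\{x\}$ to the product of $B(0,2)$ with the ellipse
corresponding to $1\leq|\lambda|<2^\theta$. The component of $D$ in
question is a domain of holomorphy, so it contains this product. The
ellipse contains $B(x,c\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmCont}]
Work where $\D$ is given by $\re w>\varrho(z,\im w)$. The boundary
contains no open piece of a line $z=\text{const}$, so $M$ is tangent to
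such lines only on a thin set. It is therefore enough to consider a piece
of $M$ of the form $w=h(z)$. After translating and dilating $z$, we may
assume that $h$ is defined on $B(0,6)$ and that, for some $\ep>0$, the
slices $D_z=\{w:(z,w+h(z))\in\D\}$, $|z|<6$, satisfy
\begin{itemize}
\item[i.] $(0,\ep)\subset D_z$ and $0\notin D_z$,
\item[ii.] if $|y|<\ep$ and $y\notin D_z$, then the horizontal segment
$[y-\ep,y]$ misses $D_z$.
\end{itemize}

Let $0<x<\ep/2$, and let $\delta$ be a median on $B(0,1)$ of the function
$z\mapsto\operatorname{dist}(x,\C\setminus D_z)$. Then $0<\delta\leq x$.
By Lemma \ref{LemCross},
\[\Phi_x(z,\zeta)=(z,h(z)+x+c\delta\zeta)\]
maps $B(0,2)\times\mathbb{D}$ into $\D$, and $J_{\Phi_x}=c\delta$.

Since $\delta$ is a median, there are $z_x\in B(0,1)$ and
$y\notin D_{z_x}$ with $d=|x-y|\leq\delta$. By ii., the function
\[g(w)=\Bigl(\log\frac{w-y}{w-y+d}\Bigr)^2\]
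is holomorphic on $D_{z_x}$. It has logarithmic singularities and decays
like $|w|^{-2}$, so by scaling its norm in $L^2(\C)$ is a constant times
$d$. At $w=x$ the quotient has distance at least $1/2$ from $1$, so
$|g(x)|\geq\log^2(3/2)$. By \eqref{EqOT},
$K_\D(\Phi_x(z_x,0))\geq c'\delta^{-2}$ with $c'>0$ independent of $x$. We
let $x\to0$ and apply Lemma \ref{LemTube}.
\end{proof}

\section*{Contact loci}

In this section $M\subset b\D$ is a connected complex manifold of
dimension $k\leq n-2$, and $r$ is a smooth defining function of $\D$ near
$M$. We use linear coordinates $(z,w)\in\C^k\times\C^{n-k}$ and assume that
$z|_M$ is a local biholomorphism. We identify $w$ with $(0,w)$ and put
$S_p=p+\C^{n-k}$. This subspace is transversal to $M$, hence to $b\D$, at
$p\in M$.

An \emph{arc} is a holomorphic germ $\gamma(t)$ with $\gamma(0)=0$, and
$\ord$ denotes the order of vanishing at $t=0$. The type of $b\D\cap S_p$
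at $p$ is
\[\tau(p)=\sup\bigl\{\ord r(p+\gamma)/\ord\gamma:\gamma\neq0
\text{ an arc in }\C^{n-k}\bigr\}.\]
Let $\mathcal{A}_b$ be the space of polynomial arcs in $\C^{n-k}$ of degree
at most $b$. In analogy with \cite{ELM}, define the contact loci
\[Z^b_N=\{(p,\gamma)\in M\times\mathcal{A}_b:r(p+\gamma(t))=O(|t|^N)\},
\qquad N\geq1.\]
They do not depend on $r$. We write $Q_N(p,\gamma,t)$ for the part of
degree $N$ in $t,\bar t$ of the Taylor series of $r(p+\gamma(t))$.

The scaling in the next proof is modeled on \cite{DallAra}, and the
normalization of $r$ is that of \cite{SS}.

\begin{lemma}\label{LemLoci}
\begin{itemize}
\item[i.] Near each point of $M$ we can choose $r$ so that
$Q_N(p(x),\gamma_x,t)$ is plurisubharmonic on $Y\times\C$ whenever
$x\mapsto(p(x),\gamma_x)$ is a holomorphic map from a complex manifold $Y$
to $Z^b_N$. If $p(x)$ is constant, any $r$ will do.
\item[ii.] $Z^b_N$ is a closed complex analytic subset of
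$M\times\mathcal{A}_b$.
\end{itemize}
\end{lemma}

\begin{proof}
i. Fix a vector $v$ such that $a(p)=2\partial r_p(v)$ has no zeros locally
on $M$, and let $u$ be holomorphic and zero-free there. As
$\lambda\to0^+$,
\[\lambda^{-N}r\bigl(p(x)+\gamma_x(\lambda t)+\lambda^N\eta\,u(p(x))v\bigr)
\longrightarrow Q_N(p(x),\gamma_x,t)+\re\bigl((au)(p(x))\,\eta\bigr)\]
locally in $C^2$ in the variables $(x,t,\eta)$. Each function on the left
has nonnegative Levi form on the complex tangent spaces of its zero set.
The limit has nonzero derivative in $\eta$, so it has the same property.

Taking $u=1$ and $\gamma_x=0$, we see that $\{\re(a\eta)<0\}$ is
pseudoconvex in $M\times\C$. This set is
$\{\pi/2<\im\log\eta+\arg a<3\pi/2\}$, so both $\arg a$ and $-\arg a$ are
plurisubharmonic. We can therefore choose $u$ with $au>0$. Dividing $r$ by
a positive extension of $au$ makes $au=1$. Then $\{Q_N+\re\eta<0\}$ is
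pseudoconvex, which means that $Q_N$ is plurisubharmonic. At a fixed $p$, a
change of $r$ only multiplies $Q_N$ on $Z_N^b$ by a positive constant.

ii. The claim is local in $M$, and $Z^b_1=M\times\mathcal{A}_b$. Assume
that $Z^b_N$ is analytic. By Hironaka's theorem it is the image of a
complex manifold $Y$ under a proper holomorphic map. By i., $Q_N$ is
plurisubharmonic on $Y\times\C$. So is its mean $c(x)|t|^N$ over rotations
of $t$, and $c\geq0$ is smooth. Substituting $t=e^{g(x)}$ with $g$
holomorphic shows that $c|e^{Ng}|$ is plurisubharmonic for all $g$. Hence,
on each component of $Y$, $\log c$ is plurisubharmonic or identically
$-\infty$. In the first case its Lelong number is at least $1$ at the zeros
of $c$ and is $0$ elsewhere. Siu's theorem \cite{Siu}, that superlevel sets
of Lelong numbers are analytic, shows that $\{c=0\}$ is analytic.

Let $Y'$ be a resolution of $\{c=0\}$. For $x\in Y'$ the subharmonic
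function $Q_N(x,\cdot)$ has zero circle means and vanishes at $0$. So it
is harmonic, and $Q_N=\re(\beta(x)t^N)$. Replacing $t$ by $e^{i\pi/N}t$
shows that $-Q_N$ is also plurisubharmonic on $Y'\times\C$. Thus $\beta$
is holomorphic. Now $Z^b_{N+1}$ is the image of $\{\beta=0\}$ under a
proper holomorphic map, and it is analytic by Remmert's theorem.
\end{proof}

We need two observations from D'Angelo's theory \cite{DA82,DA93}. Let
$\mathcal{O}$ be the ring of holomorphic germs at $0$, with maximal ideal
$\mm$.

(A) A real polynomial $R$ with $R(0)=0$ can be written
$R=2\re h+\langle e,e'\rangle$, where $e$ is the vector of nonconstant
monomials up to the degree of $R$, and $h$, $e'$ are holomorphic and vanish
at $0$. With $F=(e+e')/2$ and $G=(e-e')/2$ we get
\[R=2\re h+\|F\|^2-\|G\|^2.\]
For unitary $U$ we have
$\|F\|^2-\|G\|^2=\re\langle F-UG,F+UG\rangle$, so
$\ord R\circ\gamma\geq\ord(h,F-UG)\circ\gamma$. Conversely, let
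$R\circ\gamma=O(|t|^N)$, and let $F_a,G_a$ be the Taylor coefficients of
$F\circ\gamma$ and $G\circ\gamma$. Then $h\circ\gamma=O(t^N)$, and
$\langle F_a,F_{a'}\rangle=\langle G_a,G_{a'}\rangle$ for $a,a'<N/2$. Hence
$\ord(h,F-UG)\circ\gamma\geq N/2$ for some $U$.

(B) By Nakayama's lemma, an ideal $I$ satisfies $\dim\mathcal{O}/I\leq\mu$
if and only if $\dim\mathcal{O}/(I+\mm^{\mu+1})\leq\mu$, and then
$\mm^\mu\subset I$. The second condition says that some minor formed from
finitely many Taylor coefficients of generators of $I$ is nonzero.

\begin{lemma}\label{LemGeneric}
There is a thin set $E\subset M$ such that the following hold for
$p\in M\setminus E$.
\begin{itemize}
\item[i.] Let $(p,\gamma_\zeta)\in Z^b_N$ depend holomorphically on $\zeta$
in a ball. For $\zeta$ in some smaller ball and $p'\in M$ near $p$, there is
a holomorphic family $(p',\gamma_{p',\zeta})\in Z^b_N$ with
$\gamma_{p,\zeta}=\gamma_\zeta$.
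\item[ii.] If $\tau(p_0)<\infty$ for some $p_0\in M$, then
$\tau(p)<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Write each analytic set $Z^b_N$ as a countable union of complex
submanifolds on which the projection to $M$ has constant rank. Let $E$ be
the union, over all $b$ and $N$, of the images of those with rank less than
$k$. It is thin.

i. By Baire's theorem, a smaller ball is mapped into one of these
submanifolds. The projection is a submersion on it because $p\notin E$.
Local product coordinates for the submersion give the extension.

ii. We first recall D'Angelo's proof that $\tau$ is bounded near $p_0$.
Fix an integer $T_0\geq\tau(p_0)$ and let
$\mu=\dim\mathcal{O}/\mm^{nT_0}$, in the variables $w$. Apply (A) to the
Taylor polynomial of degree $2\mu$ of $r(p'+w)$, for $p'\in M$, and let
$I_{p',U}=(h,F-UG)$. The generators are continuous in $(p',U)$. By (A),
$I_{p_0,U}$ has order at most $T_0\ord\gamma$ along every arc $\gamma$. So
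$\mm^{T_0}$ lies in its integral closure, and the Brian\c{c}on--Skoda
theorem (see \cite[Chapter 13]{HS}) gives $\mm^{nT_0}\subset I_{p_0,U}$. By
(B) and compactness of the unitary group, $\mm^\mu\subset I_{p',U}$ for all
$U$ and all $p'$ in a neighborhood $W$ of $p_0$. Now (A) gives
$\tau\leq2\mu$ on $W$.

Suppose that $\tau(p)>2\mu$. Then some $(p,\gamma)\in Z^b_N$ has
$N>2\mu\kappa$, where $\kappa=\ord\gamma$. By i., a local section of
$Z^b_N\to M$ passes through $(p,\gamma)$. Let $Y$ be an irreducible
component of $Z^b_N$ containing this section. It is closed and invariant
under $\gamma(t)\mapsto\gamma(\lambda t)$, so its projection to $M$ is the
analytic set $Y\cap(M\times\{0\})$. This set has interior points, so it is
all of $M$. Thus $Y$ has a nonempty open subset over $W$, where all arcs
have order greater than $\kappa$. By irreducibility all arcs in $Y$ have
order greater than $\kappa$, a contradiction.
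\end{proof}

The next lemma is the main step. It takes the place of sharp Bergman kernel
estimates on the slices.

\begin{lemma}\label{LemModel}
Let $\tau(p)<\infty$ and $m=n-k-1$. There are $b$, $N$ and a holomorphic
family $(p,\gamma_\zeta)\in Z^b_N$, with $\zeta$ in a ball of $\C^m$, such
that $Q_N(p,\gamma_\zeta,1)$ is strictly plurisubharmonic in $\zeta$.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to a polynomial.}
After a linear change of $w=(w',w_{m+1})$ we have
$r(p+w)=\re w_{m+1}+O(|w|^2)$. Fix an integer $T\geq\max(2,\tau(p))$.
Removing pure (that is, holomorphic or antiholomorphic) terms one degree at
a time, we find a polynomial $H(w')=O(|w'|^2)$ such that the Taylor
polynomial $R$ of degree $T$ of $r(p+(w',H(w')))$ has no pure terms.

For the rest of this proof arcs take values in $\C^m$, and
$\hat\gamma=(\gamma,H\circ\gamma)$. If $\gamma\neq0$, then
$r(p+\hat\gamma)$ has order at most $T\ord\gamma$. So it has the same order
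and the same leading part as $R\circ\gamma$. This leading part is
subharmonic by Lemma \ref{LemLoci}. It has no pure terms, so it is not
harmonic, and its circle means are positive. Hence $\ord R\circ\gamma$ is
an even number $2\nu(\gamma)$, and the coefficient of $|t|^{2\nu(\gamma)}$
is positive. We put $\nu(0)=\infty$.

Write $R=\|F\|^2-\|G\|^2$ as in (A). Then
\begin{equation}\label{EqNu}
\nu(\gamma)=\max_U\ \ord(F-UG)\circ\gamma.
\end{equation}
Indeed, (A) gives $\leq$. Conversely, with $\nu=\nu(\gamma)$, the equality
$F_\nu=UG_\nu$ is impossible because $\|F_\nu\|^2-\|G_\nu\|^2$ is the
coefficient of $|t|^{2\nu}$. In particular the zero set of $F-UG$ contains
no arc, so $0$ is an isolated zero.

\emph{Step 2: a filtration.}
Let $d=(T^m)!$ and $N=2d$. For $l\geq0$, let $\fa_l$ be the space of
holomorphic polynomials $g$ on $\C^m$ such that $\ord g\circ\gamma\geq l$
whenever $\nu(\gamma)\geq d$. We claim that
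\begin{equation}\label{EqFilt}
\ord g\circ\gamma\geq\frac ld\,\nu(\gamma)
\quad\text{for all }g\in\fa_l\text{ and all arcs }\gamma\neq0.
\end{equation}
Fix $U$. By the Northcott--Rees theorem on reductions (see
\cite[Chapter 8]{HS}), $m$ generic linear combinations
$f=(f_1,\dots,f_m)$ of the components of $F-UG$ satisfy
$\|f\|\leq C\|F-UG\|\leq C'\|f\|$ near $0$. By B\'ezout's theorem $f$ is a
branched covering near $0$ of degree $\kappa\leq T^m$. Let $\sigma_i$ be the
$i$th elementary symmetric function of the values of $g$ on the fibers of
$f$. It is holomorphic near $0$.

For generic $y\in\C^m$, the line $\C y$ meets the branch locus near $0$ at
most in $0$. Since $\kappa!$ divides $d$, the fiber $f^{-1}(t^dy)$ is then
described by $\kappa$ arcs. Each has $\nu\geq d$ by \eqref{EqNu}, so
$\sigma_i(t^dy)=O(t^{il})$. Thus $\sigma_i$ vanishes to order at least
$il/d$ at $0$. The usual bound for the roots of a polynomial gives
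\[|g|\leq2\max_i|\sigma_i\circ f|^{1/i}\leq C\|F-UG\|^{l/d}\]
near $0$. Since $U$ was arbitrary, \eqref{EqFilt} follows from
\eqref{EqNu}.

\emph{Step 3: curves on which the leading part is harmonic.}
Let $X^b$ be the set of polynomial arcs of degree at most $b$ with
$\nu\geq d$. It is analytic by Lemma \ref{LemLoci} and invariant under
$\gamma(t)\mapsto\gamma(\lambda t)$. So it is defined by the weighted
homogeneous parts of its local equations at $0$, and it is algebraic. For
$\gamma\in X^b$ let $Q(\gamma,t)=Q_N(p,\hat\gamma,t)$, which is the part of
degree $N$ of $R\circ\gamma$. Let $[g]_l(\gamma)$ be the coefficient of
$t^l$ in $g\circ\gamma$.

We claim that \emph{if $Q(\cdot,1)$ is harmonic on the regular part of an
irreducible algebraic curve in $X^b$, then $[g]_l$ is constant on this
curve for every $g\in\fa_l$.} (Harmonicity of homogeneous plurisubharmonic
polynomials along curves was studied in \cite{BS}.)

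If not, $[g]_l$ has a pole at a point at infinity of the normalized curve.
In a local parameter $s$ at this point we get arcs $\gamma_s\in X^b$ whose
coefficients are meromorphic at $s=0$. We first show that
\begin{equation}\label{EqBound}
|Q(\gamma_s,t)|\leq C|t|^N\quad\text{for small }s\neq0.
\end{equation}
Otherwise the lowest homogeneous part $Q^*\neq0$ of the expansion of
$Q(\gamma_s,t)$ in $s,\bar s$ has degree $\mu<0$. Since
\[Q^*(s,t)=\lim_{\lambda\to0^+}\lambda^{-\mu}Q(\gamma_{\lambda s},t),\]
the function $Q^*$ is plurisubharmonic on $(\C\setminus\{0\})\times\C$ and
$Q^*(s,1)$ is harmonic. Moreover $|Q^*|\leq C|s|^\mu|t|^N$. So
$Q^*(e^\sigma,e^\omega)$ is bounded, hence constant, on every complex line
$\mu\sigma+N\omega=\text{const}$. It is therefore a function of
$\mu\sigma+N\omega$ alone. Setting $\omega=0$ shows that this function is
harmonic. Then $Q^*$ is harmonic in $t$. It has no pure terms in $t$, so
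$Q^*=0$. This contradiction proves \eqref{EqBound}.

The polynomials $\gamma_s(t)$, $R(\gamma_s(t))$ and $g(\gamma_s(t))$ in
$t,\bar t$ have coefficients of size $O(|s|^{-A_0})$ for some $A_0$. For an
integer $A>A_0$ consider the arc $\tilde\gamma(s)=\gamma_s(s^A)$. By
\eqref{EqBound}, $R\circ\tilde\gamma=O(|s|^{AN})$, so
$\nu(\tilde\gamma)\geq Ad$. On the other hand,
\[g\circ\tilde\gamma=[g]_l(\gamma_s)s^{Al}+O(|s|^{Al+A-A_0})\]
has order less than $Al$. This contradicts \eqref{EqFilt} and proves the
claim.

\emph{Step 4: counting dimensions.}
Let $X=X^N$. Suppose that the Levi form of $Q(\cdot,1)$ has rank less than
$m$ at all regular points of $X$.

Let $g\in\fa_l$. If $\gamma\in X^b$ and $\beta=O(t^{N+1})$ is a polynomial
arc, then the line $\gamma+\C\beta$ lies in some $X^{b'}$ and $Q$ is
constant on it. By Step 3, $[g]_l(\gamma)$ depends only on the $N$-jet of
$\gamma$. Hence $g\in\fa_{l+1}$ if and only if $[g]_l=0$ on $X$.

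In each irreducible component $V$ of $X$ choose an open set of regular
points on which the Levi form has constant rank $\rho_V\leq m-1$. Its
kernel defines a foliation by complex manifolds of codimension $\rho_V$.
Let $\Lambda$ be a small connected piece of a leaf and $x_0\in\Lambda$.
Write $Q(x,\bar y)$ for the polarization of the real polynomial
$Q(\cdot,1)$. This polynomial is pluriharmonic on $\Lambda$, so
\[Q(x,\bar y)-Q(x,\bar x_0)-Q(x_0,\bar y)+Q(x_0,\bar x_0)=0
\quad\text{for }x,y\in\Lambda.\]
The identity extends, one variable at a time, to the Zariski closure of
$\Lambda$, an irreducible subvariety of $V$. So $Q(\cdot,1)$ is the real
part of a holomorphic polynomial on that variety. Any two of its points lie
on an irreducible algebraic curve in it. By Step 3, $[g]_l$ is constant on
$\Lambda$.

Taking a component of a linear section, choose an algebraic set
$Y_V\subset V$ of dimension $\rho_V$ that is transversal to the foliation
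at some point. A polynomial that is constant on the leaves and vanishes on
$Y_V$ vanishes on an open subset of $V$, hence on $V$. Let
$Y=\bigcup_VY_V$ and consider the linear map
\[\bigoplus_{l<L}\fa_l/\fa_{l+1}\ni(g_l)\longmapsto\sum_{l<L}[g_l]_l|_Y.\]
It is injective. Indeed, if the sum vanishes on $Y$, it vanishes on $X$.
The terms have different weights under $\gamma(t)\mapsto\gamma(\lambda t)$,
so each of them vanishes on $X$. The image consists of restrictions of
polynomials of degree less than $L$, and $\dim Y\leq m-1$. Therefore
\[\dim\C[w']/\fa_L=O(L^{m-1}).\]

However, all arcs $t^dy$ have $\nu\geq d$, so every element of $\fa_L$
vanishes to order at least $L/d$ at $0$. Thus
$\dim\C[w']/\fa_L\geq cL^m$, a contradiction.

So the Levi form has rank at least $m$ at some regular point of $X$, and
$Q(\cdot,1)$ is strictly plurisubharmonic on some $m$-dimensional
submanifold of $X$. The corresponding arcs $\hat\gamma$ form the required
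family.
\end{proof}

\section*{Proof of Theorem \ref{ThmType}}

We keep the setting of the previous section and the thin set $E$ of Lemma
\ref{LemGeneric}.

\begin{lemma}\label{LemLocal}
Let $H^q_\phi$ be compact for some $q<k$. If $p\in M\setminus E$ and
$\tau(p)<\infty$, then $\phi|_M$ is holomorphic near $p$.
\end{lemma}

\begin{proof}
Assume that $z(p)=0$, and let $f$ be the local inverse of $z|_M$. Take the
family from Lemma \ref{LemModel} and extend it by Lemma \ref{LemGeneric} to
a family $(f(z),\gamma_{z,\zeta})\in Z^b_N$. Choose $v\in\C^{n-k}$ with
$2\partial r_p(v)=1$. For $t>0$ and $x=(\zeta,\eta)\in\C^m\times\C$ put
\[\Phi_t(z,x)=f(z)+\gamma_{z,\zeta}(t)+t^N\eta v.\]
These maps preserve the coordinate $z$ and tend to $f$ as $t\to0$. The
functions $t^{-N}r\circ\Phi_t$ converge locally uniformly to a function
$\rho(z,x)$, and
\[\rho_0(x):=\rho(0,x)=Q(\zeta)+\re\eta\]
with $Q$ strictly plurisubharmonic. Fix $x_1=(\zeta_1,\eta_1)$ with
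$\rho_0(x_1)=0$.

We first show that $\Phi_t$ is injective on a fixed neighborhood of
$(0,x_1)$ for small $t$. Let $R_z(w,\bar w)$ be the Taylor polynomial of
degree $N$ of $r(f(z)+w)$, and let $w_t(z,x)=\Phi_t(z,x)-f(z)$. The
expression $R_z\bigl(w_t(z,x),\overline{w_t(z,x')}\bigr)$ is a polynomial
in $t$ whose coefficients are holomorphic in $(x,\bar x')$. The
coefficients of $t^j$, $j<N$, vanish for $x=x'$, so they vanish
identically. Hence
\[\Xi_{t,z}(x)=t^{-N}\bigl(1,\partial/\partial\bar\zeta'\bigr)
R_z\bigl(w_t(z,x),\overline{w_t(z,x')}\bigr)\Big|_{x'=x_1}\in\C^{m+1}\]
is holomorphic in $x$ and continuous up to $t=0$. We have
\[\Xi_{0,0}(x)=\Bigl(Q(\zeta,\bar\zeta_1)+\tfrac12(\eta+\bar\eta_1),\
\partial_{\bar\zeta'}Q(\zeta,\bar\zeta_1)\Bigr).\]
The derivative of this map at $x_1$ is invertible because $Q$ is strictly
plurisubharmonic. So $\Xi_{t,z}$ is injective on a fixed neighborhood of
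$x_1$ for small $t$ and $z$. It depends on $x$ only through $w_t(z,x)$,
which proves that $\Phi_t$ is injective.

Next we estimate the Bergman kernel of $D=\D\cap S_p$ by H\"ormander's
localization method \cite{Hormander}. Let $\Psi_t=\Phi_t(0,\cdot)$, viewed
as a map into $S_p$. Choose $\ep>0$ so small that, near the closure of
$B_1=B(x_1,\ep)$, the maps $\Psi_t$ are injective, $|\rho_0|<1$, and
\[\psi=\rho_0+\rho_0^2-\ep|x-x_1|^2\]
is strictly plurisubharmonic. At points of $bB_1$ that $\Psi_t$ maps into
$D$ we have $\psi\leq-\ep^3+o(1)$ as $t\to0$. So for small $t$ the function
$\max(\psi,-\ep^3/2)\circ\Psi_t^{-1}$, extended by the constant $-\ep^3/2$,
is a plurisubharmonic function $u$ on $D$, bounded independently of $t$.

Choose a ball $B_2\Subset B_1$, with center $x_0$, on whose closure
$\rho_0<0$ and $\psi>-\ep^3/2$. Then $\Psi_t(B_2)\subset D$ for small $t$.
Let $\chi\in C^\infty_0(B_2)$, $\chi\geq0$, equal $1$ near $x_0$, and define
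on $D$
\[\omega=Au+(2m+2)(\chi\log|x-x_0|)\circ\Psi_t^{-1},\qquad
g=(\chi/J_{\Psi_t})\circ\Psi_t^{-1}.\]
For a large constant $A$, independent of $t$, the weight $\omega$ is
plurisubharmonic on $D$ and $\omega\circ\Psi_t-|x|^2$ is plurisubharmonic
on $B_2$. H\"ormander's estimate, in the form that measures $\dbar g$ in
the metric $i\partial\dbar\omega$ (see \cite[Chapter VIII]{Demailly}),
gives a solution of $\dbar g_1=\dbar g$ with
\[\int_D|g_1|^2e^{-\omega}\,dV\leq
C\int_{B_2}|\dbar\chi|^2e^{-\omega\circ\Psi_t}\,dV\leq C'.\]
The weight $\omega$ is uniformly bounded above, and $e^{-\omega}$ is not
integrable near $\Psi_t(x_0)$. So $g-g_1$ is bounded in $A^2(D)$
independently of $t$, and its value at $\Psi_t(x_0)$ is
$1/J_{\Psi_t}(x_0)$. Since $J_{\Phi_t}(0,x_0)=J_{\Psi_t}(x_0)$,
\eqref{EqOT} gives
\[K_\D(\Phi_t(0,x_0))\,|J_{\Phi_t}(0,x_0)|^2\geq c>0.\]
Finally, $\rho(0,x_0)<0$, so $\Phi_t$ maps a fixed neighborhood of
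$(0,x_0)$ into $\D$ for small $t$. Lemma \ref{LemTube} shows that
$\phi\circ f$ is holomorphic near $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmType}]
The case $\dim M=n-1$ is contained in Theorem \ref{ThmCont}. Otherwise let
$p_0$ be a point of finite transversal type, and choose linear coordinates
in which the corresponding subspace is $S_{p_0}$. The map $z|_M$ is a local
biholomorphism on the complement $M'$ of a proper analytic subset. The
manifold $M'$ is connected and contains $p_0$. By Lemmas \ref{LemGeneric}
and \ref{LemLocal}, applied to $M'$, the function $\phi|_M$ is holomorphic
near every point outside a thin set. Hence it is holomorphic.
\end{proof}

\section*{Proof of Theorem \ref{ThmAnalytic} and Corollaries}

The next lemma, again in the setting of Lemma \ref{LemGeneric}, is a
version with parameters of D'Angelo's argument \cite{DA93} that a
real-analytic hypersurface of infinite type contains a curve.

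\begin{lemma}\label{LemLarger}
Let $b\D$ be real-analytic near $p\in M\setminus E$, and let
$\tau(p)=\infty$. Then the germ of $M$ at $p$ is contained in an
irreducible analytic germ $V'\subset b\D$ with $\dim V'>k$.
\end{lemma}

\begin{proof}
After a translation and a change of coordinates $(z,w)\mapsto(z,w-h(z))$,
we have $p=0$ and $M=\{w=0\}$ near $0$. Take $r$ real-analytic, and write
$r=\sum c_{\alpha\beta}x^\alpha\bar x^\beta$ with $x=(z,w)$. For small
$\delta>0$ we have $r=\langle e,e'\rangle$ on a polydisc $\Delta$ about
$0$, where
\[e_\alpha=(x/\delta)^\alpha,\qquad
e'_\alpha=\delta^{|\alpha|}\sum_\beta\overline{c_{\alpha\beta}}\,x^\beta\]
define bounded holomorphic maps $\Delta\to\ell^2$. As in (A),
$r=\|F\|^2-\|G\|^2$ with $F,G:\Delta\to\ell^2$ bounded and holomorphic.

For each $j$ there is a polynomial arc at $p$, of some order $\kappa_j$,
along which $r$ has order at least $2j\kappa_j$. By Lemma \ref{LemGeneric}
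it extends to a holomorphic family $\gamma^j_z$, for $z$ in a ball $W_j$
about $0$, with
\[r(z,\gamma^j_z(t))=O(|t|^{2j\kappa_j}),\qquad\ord\gamma^j_z\leq\kappa_j.\]
Let $F_a(z)$ and $G_a(z)$ be the coefficients of $t^a$ in
$F(z,\gamma^j_z(t))$ and $G(z,\gamma^j_z(t))$. For $a,a'<j\kappa_j$ the
identity
\[\langle F_a(z),F_{a'}(z')\rangle=\langle G_a(z),G_{a'}(z')\rangle\]
holds when $z=z'$, hence for all $z,z'\in W_j$. So there is a partial
isometry $U_j$ of $\ell^2$ with $U_jG_a(z)=F_a(z)$ and
$U_j^*F_a(z)=G_a(z)$ for all these $a$ and $z$. Let $u^j_i$,
$i=1,2,\dots$, be the components of $F-U_jG$ and $G-U_j^*F$. They are
holomorphic on $\Delta$, and
\begin{equation}\label{EqOrder}
\ord u^j_i(z,\gamma^j_z)\geq j\kappa_j\quad\text{for }z\in W_j.
\end{equation}
In particular they vanish on $M\cap\Delta$.

A subsequence of the $U_j$ converges in the weak operator topology to a
contraction $U$. Along it, $u^j_i$ converges locally uniformly to the
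corresponding component $u_i$ of $F-UG$ or $G-U^*F$. The common zero set
$V\subset\Delta$ of the $u_i$ is analytic and contains $M\cap\Delta$. On
$V$ we have $\|F\|\leq\|G\|\leq\|F\|$, so $V\subset b\D$.

Suppose that some $(z_1,0)\in\Delta$ is isolated in $V\cap\{z=z_1\}$. Then
the germs $u_i(z_1,\cdot)$ generate an ideal of finite codimension $\mu$,
and a minor as in (B) is nonzero. For some $j>\mu$ the corresponding minor
formed from the $u^j_i(z,\cdot)$ is nonzero at $z=z_1$. It is holomorphic
in $z$, so it is nonzero at some $z\in W_j$. For this $z$ the germs
$u^j_i(z,\cdot)$ generate an ideal containing $\mm^\mu$. Then
\eqref{EqOrder} gives $\mu\kappa_j\geq j\kappa_j$, a contradiction.

Hence $M\cap\Delta$ lies in the closure of $V\setminus M$. So one of the
irreducible components of the germ of $V$ at $p$ contains the germ of $M$
properly, and this component has dimension greater than $k$.
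\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmAnalytic}]
We use descending induction on $k=\dim M>q$. The case $k=n-1$ follows from
Theorem \ref{ThmCont}. Let $k\leq n-2$. The statement is local, so we may
assume that $M$ is connected and that $z|_M$ is a local biholomorphism. It
suffices to show that $\phi|_M$ is holomorphic near each
$p\in M\setminus E$. If $\tau(p)<\infty$, this is Lemma \ref{LemLocal}.

If $\tau(p)=\infty$, take $V'$ from Lemma \ref{LemLarger}. By induction
$\phi$ is holomorphic on the regular part of $V'$, and it is continuous on
$V'$. Represent $V'$ as a branched covering of a polydisc and form the
symmetric functions of $\phi$ on the fibers. This shows that $\phi|_{V'}$
is a root of a monic polynomial with holomorphic coefficients. So
$\phi|_M$ is a continuous root of such a polynomial near $p$. It is
therefore holomorphic off a proper analytic subset of $M$, and hence near
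$p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor1}]
If $N_q$ is compact, then so is $\dbar^*N_q$ (see
\cite[Proposition 4.2]{Straube}). Hence
$H^{q-1}_\phi u=\dbar^*N_q(\dbar\phi\wedge u)$ is compact for
$\phi=\bar z_1,\dots,\bar z_n$. Since $q-1<\dim M$, all the conjugate
coordinate functions are holomorphic on $M$. This is impossible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor2}]
By Corollary \ref{Cor1}, the real-analytic part of $b\D$ contains no germ
of a complex variety of dimension $q$ or more. At a real-analytic
pseudoconvex boundary point, the absence of such germs nearby implies a
subelliptic estimate for $(0,q)$-forms, by the theorems of Kohn \cite{Kohn}
and Diederich--Forn\ae ss \cite{DF}.
\end{proof}

\section*{Examples}

The ball with a complex line removed has a disc in its boundary and a
compact $N_1$ (see \cite{FS01}). That disc is invisible to the Bergman
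space. In the first example the disc lies in the boundary of $\Dc$.

\begin{example}\label{Ex1}
For $w\in\mathbb{D}$ let $L(w)=\log\log\bigl(10/(1-w)\bigr)$ and
$g=e^{iL}+e^{i\sqrt2L}$. Since $|\im L|<\pi/2$, the function $g$ is
bounded. Also $(1-|w|)|g'(w)|\to0$ as $|w|\to1$. The bounded domain
\[\D=\{(z,w)\in\C\times\mathbb{D}:|z-g(w)|^2+|w|^2<1\}\]
is the image of the unit ball under $(z,w)\mapsto(z+g(w),w)$, and it is the
interior of its closure. As $w\to1$ along the real axis,
$(e^{iL},e^{i\sqrt2L})$ accumulates at every point of the torus. Hence
$b\D$ contains the disc $\{|z|<2\}\times\{1\}$.

The map above has Jacobian $1$. So $H_{\bar z}$ on $\D$ is unitarily
equivalent to the Hankel operator on the ball with symbol
$\overline{z+g(w)}$. The function $z+g(w)$ is in the little Bloch space of
the ball, so this operator is compact by \cite{Li,Peloso}. But $\bar z$ is
not holomorphic on the disc.
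\end{example}

\begin{example}\label{Ex2}
Let $\D_0\subset\C^3$ be the domain of Wang, Yuan and Zhang. Its defining
function in \cite{WYZ} is a smooth function of the squared moduli of the
coordinates. For $1\leq k\leq n-2$ and $l=n-k-1$, put
\[\D=\{(z,u,v)\in\C^k\times\C^l\times\C:(|z|,|u|,|v|)\in\D_0\}.\]
This is a smooth bounded complete Reinhardt domain. It is logarithmically
convex, hence pseudoconvex, and its boundary contains the $k$-dimensional
ball $M=\{(z,0,1):|z|<R_0\}$.

Let $\phi=|z|^2$. The operator $H_\phi$ maps the normalized monomials
$e=cz^\alpha u^\beta v^j$ to mutually orthogonal vectors, and
$\|H_\phi e\|^2$ is the variance of $|z|^2$ for the probability measure
$|e|^2dV$. Polar coordinates show that this equals the corresponding
variance on $\D_0$ for the monomial with exponents
$(|\alpha|+k-1,|\beta|+l-1,j)$. The latter tends to $0$ as the degree grows,
because $N_1$ is compact on $\D_0$. So $H_\phi$ is compact on $A^2(\D)$,
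although $\phi|_M$ is not holomorphic.
\end{example}

\end{document}
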